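\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\deb}{\rightharpoonup}
\newcommand{\pical}{\mathcal{P}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\clom}{\overline{\Omega}}
\newcommand\ball[2]{\overline{B(#1,#2)}}

\title{A short proof of the $\Gamma$-limit\\ in the optimal compliance-location problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} A membrane under a load $f$ is clamped on $n$ balls of radius
$\alpha n^{-1/d}$. Buttazzo, Santambrogio and Varchon found the $\Gamma$-limit of
the rescaled compliance as a functional of the distribution of the centres. We
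give a short proof of their theorem, in which one grid of microscopic cubes yields
both inequalities. The only estimate needed for the equation is the Poincar\'e
inequality in $H^1_0$ of a cube. The proof covers every bounded open set and every
$f\in L^2$, of any sign.

\bigskip

{\bf Math Subject Classification numbers:} 49J45, 49Q10, 74P05.

\section{Introduction}\label{sec1}

When many identical resources have to be placed in a domain, their best positions
are usually out of reach, while their limiting density can often be found by
$\Gamma$-convergence. This was done by Bouchitt\'e, Jimenez and Rajesh \cite{BJR}
for points minimizing an average distance, and by Mosconi and Tilli \cite{MT} for
connected sets of given length. Buttazzo, Santambrogio and Varchon \cite{BSV}
brought the method to shape optimization: their resources are small balls carrying
a Dirichlet condition, and their cost is the compliance. Related results for
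connected Dirichlet regions were later obtained in \cite{BS} and \cite{Nay} for
the compliance and the $p$-compliance, and in \cite{TZ} for the first eigenvalue.

The subject of this paper is the main result of \cite{BSV}, Theorem 2.2 there. The
original proof, which is the only one we know, treats the two inequalities with
different tools. The lower bound combines an auxiliary lattice of balls, a
Poincar\'e inequality for functions vanishing on a set of positive measure,
pointwise comparisons of solutions and a blow-up. The upper bound combines a
periodic homogenization lemma, a construction of patterns with adjusted radii, a
recovery sequence for piecewise constant densities and three further
approximations of the measure. The two semicontinuous envelopes of the cell
function $\theta$ are carried along, since its continuity is only known at the end.

Our proof rests on two observations. First, cut the domain into cubes of side
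$Ln^{-1/d}$, with $L$ large but independent of $n$. Covering all their faces takes
a density $O(1/L)$ of balls. Once this is done the cubes do not interact, and they
are so small that $f$ can be replaced by its averages. The compliance thus becomes
a weighted sum of torsional rigidities, up to a vanishing error. Second, $2^d$
cubes with covered faces form a cube of twice the side with covered faces. This
gives in one stroke the existence and the convexity of a limiting energy per unit
volume. Each of the two inequalities then follows directly, for an arbitrary
measure, and none of the auxiliary results listed above is needed. The formula in
terms of $\theta$ is obtained afterwards, by taking a cube as the domain. As the
maximum principle plays no role, the hypothesis $f\geq0$ of \cite{BSV} can be
dropped.

Several ingredients are borrowed. Adding a few balls in the lower bound, and using
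patterns that cover the boundary of a cube in the upper bound, are ideas of
\cite{BSV}, where the method is credited to \cite{MT}. Here the two are merged into
a single device. Doubling cubes is the classical way of constructing thermodynamic
limits, due to Fisher and Ruelle \cite{Fis,Rue}. Passing to the limit through
affine minorants is the usual argument for convex functionals of measures (see
\cite{GS}). Finally, Sato \cite{Sato} has recently compared solutions in general
perforated domains with the product of the load and the torsion function. Our
Lemma \ref{local} is an elementary statement of the same kind, for domains that
split into small cubes.

Section \ref{sec2} contains the statement. In Section \ref{sec3} we prove the
$\Gamma$-convergence, and in Section \ref{sec4} we express the limit through
$\theta$. Section \ref{sec5} illustrates the method in dimension one.

\section{Placing balls to minimize compliance}\label{sec2}

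Given a bounded open set $U\subset\R^d$ and $\varphi\in L^2(U)$, let $u\in H^1_0(U)$
solve $-\Delta u=\varphi$. The compliance and the torsional rigidity are
$$C(U,\varphi)=\int_U\varphi u\,dx
=\Big(\sup\Big\{\int_U\varphi v\,dx:\ v\in H^1_0(U),\ \|\nabla v\|_2\leq1\Big\}\Big)^2,
\qquad T(U)=C(U,1).$$
We use only the following properties.
\begin{itemize}
\item[(a)] $C(U,\varphi)$ is nondecreasing in $U$, and $C(U,\cdot)^{1/2}$ is a seminorm.
\item[(b)] $C(\cdot,\varphi)$ is additive on finite unions of disjoint open sets.
\item[(c)] $T(x+\lambda U)=\lambda^{d+2}T(U)$ for $x\in\R^d$ and $\lambda>0$.
\item[(d)] If $U$ lies in a cube of side $\ell$, then
$C(U,\varphi)\leq\ell^2\int_U\varphi^2\,dx$.
\end{itemize}
The first three are immediate from the definition. The last one is the Poincar\'e
inequality $\|v\|_2\leq\ell\|\nabla v\|_2$ in $H^1_0$ of the cube.

Fix a nonempty bounded open set $\Omega\subset\R^d$, a load $f\in L^2(\Omega)$,
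extended by zero to $\R^d$, and $\alpha>0$. Put $r_n=\alpha n^{-1/d}$. A
\emph{configuration} is a list $X=(x_1,\dots,x_n)$ of points, not necessarily
distinct, in the $r_n$-neighbourhood of $\Omega$. With $p$ a fixed projection of
$\R^d$ onto $\clom$, we set
$$\Omega_X=\Omega\setminus\bigcup_{i=1}^n\ball{x_i}{r_n},\qquad
\mu_X=\frac1n\sum_{i=1}^n\delta_{p(x_i)}.$$
On the space $\pical(\clom)$ of probability measures we consider
$$F_n(\mu)=\inf\big\{n^{2/d}C(\Omega_X,f):\ X=(x_1,\dots,x_n),\ \mu_X=\mu\big\},
\qquad\inf\emptyset=+\infty.$$

\begin{rem}
The infimum is there only because configurations with centres outside $\clom$ may
share the same measure. Our lower bound holds for all configurations, and our
recovery sequences have their centres in $\Omega$, so this convention has no effect
on the result.
\end{rem}

Let $m_n(\beta)$ be the value of $\inf F_n$ when the domain is $I^d=(0,1)^d$, the
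load is $1$ and the radius is $\beta n^{-1/d}$. The cell function of \cite{BSV} and
its lower semicontinuous envelope are
$$\theta(\beta)=\liminf_n m_n(\beta),\qquad
\theta^-(\beta)=\sup_{\beta'>\beta}\theta(\beta').$$
Writing $\mu_a$ for the density of the absolutely continuous part of $\mu$, define
$$F(\mu)=\int_\Omega f^2\,\frac{\theta^-(\alpha\mu_a^{1/d})}{\mu_a^{2/d}}\,dx.$$
The fraction is $+\infty$ where $\mu_a=0$, and $0\cdot\infty=0$.

\begin{teo}\label{main}
For every bounded open set $\Omega\subset\R^d$, every $f\in L^2(\Omega)$ and every
$\alpha>0$, the functionals $F_n$ $\Gamma$-converge to $F$ in the weak* topology of
$\pical(\clom)$.
\end{teo}

Since $\pical(\clom)$ is compact and metrizable, $\Gamma$-convergence implies that
the infima converge to the minimum of the limit, and that the measures associated
with optimal configurations accumulate only at minimizers of the limit (see
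\cite{DM}).

\section{Proof of the $\Gamma$-convergence}\label{sec3}

We first construct an energy density $\gamma$ and prove a localization lemma. The
$\Gamma$-$\liminf$ and $\Gamma$-$\limsup$ inequalities, with $\gamma$ as integrand,
come next. Throughout, $L$ ranges over $1,2,4,8,\dots$

The \emph{rim} of $[0,L]^d$ is the set of its points at distance at most $\alpha$
from its boundary. It is a union of at most $cL^{d-1}$ boxes of diameter at most
$\alpha$, where $c=c(d,\alpha)\geq1$. Therefore
\begin{equation}\label{rim}
\begin{array}{c}
\text{any subset $S$ of the rim is covered by at most $cL^{d-1}$}\\
\text{closed balls of radius $\alpha$ with centres in $S$.}
\end{array}
\end{equation}
A \emph{pattern} of size $L$ is a finite set $P\subset[0,L]^d$ such that the balls
$\ball{y}{\alpha}$, $y\in P$, cover the boundary of $[0,L]^d$. For $t>0$ we set
$$e(P)=\frac1{L^d}\,T\Big((0,L)^d\setminus\bigcup_{y\in P}\ball{y}{\alpha}\Big),
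\qquad\gamma_L(t)=\inf\big\{e(P):\ \sharp P\leq tL^d\big\},$$
the infimum being over patterns of size $L$. The function $\gamma_L$ is
nonincreasing. By \eqref{rim} and (d), $\gamma_L(t)\leq L^2$ whenever $t\geq c/L$.

\begin{lem}\label{doubling}
As $L\to\infty$, the functions $\gamma_L$ decrease to a function
$\gamma:(0,\infty)\to[0,\infty)$ which is nonincreasing, convex and continuous.
\end{lem}

\begin{proof}
Split $[0,2L]^d$ into $2^d$ cubes of side $L$. Put a copy of a pattern $P$ in half
of them and a copy of a pattern $P'$ in the others. The result is a pattern of size
$2L$ with at most $2^{d-1}(\sharp P+\sharp P')$ points. By (a) and (b) its energy is
at most $(e(P)+e(P'))/2$. Hence
$$\gamma_{2L}\Big(\frac{s+t}2\Big)\leq\frac{\gamma_L(s)+\gamma_L(t)}2 .$$
Taking $s=t$ shows that $\gamma_L$ decreases with $L$. The limit $\gamma$ is finite
and nonincreasing, and by the same inequality it is midpoint convex. A locally
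bounded midpoint convex function on an open interval is convex and continuous
\cite[\S3.18]{HLP}.
\end{proof}

We put $\gamma(0)=\lim_{t\to0^+}\gamma(t)$ and
$$G(\mu)=\int_\Omega f^2\gamma(\mu_a)\,dx .$$

For given $L$ and $n$, let $\ell=Ln^{-1/d}$. The \emph{cells} are the cubes
$Q=\ell(z+[0,1)^d)$, $z\in\Z^d$, so that $n|Q|=L^d$. A cell is \emph{inner} if
$\overline Q\subset\Omega$. A dilation by $n^{1/d}$ and a translation take
$\overline Q$ to $[0,L]^d$, and take balls of radius $r_n$ to balls of radius
$\alpha$. We use this map to speak of the rim of a cell and of patterns in a cell.
By (c), if $P$ is a pattern in $Q$ and $V$ is the part of $Q$ not covered by its
balls, then
\begin{equation}\label{scale}
n^{2/d}\,T(V)/|Q|=e(P).
\end{equation}

\begin{lem}\label{local}
Fix $L$. For each $n$ let $U_n\subset\Omega$ be an open set which does not meet the
boundary of any cell, and let $w_n$ be the function equal to
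$n^{2/d}T(U_n\cap Q)/|Q|$ on each cell $Q$. Then $0\leq w_n\leq L^2$ and
$$n^{2/d}C(U_n,f)=\int_\Omega f^2w_n\,dx+o(1)\qquad\text{as }n\to\infty.$$
\end{lem}

\begin{proof}
The bound on $w_n$ follows from (d). Consider on $L^2(\R^d)$ the two seminorms
$$A_n(\varphi)=n^{1/d}C(U_n,\varphi)^{1/2},\qquad
B_n(\varphi)=\Big(\int_{\R^d}\varphi^2w_n\,dx\Big)^{1/2}.$$
By (b) and (d), both are at most $L\|\varphi\|_2$. By (b), they coincide on
functions that are constant on each cell. Let $f_n$ be obtained by averaging $f$ on
each cell. Since $\ell\to0$, we have $f_n\to f$ in $L^2(\R^d)$, and so
$$|A_n(f)-B_n(f)|\leq A_n(f-f_n)+B_n(f-f_n)\leq2L\|f-f_n\|_2\to0.$$
As $A_n(f)+B_n(f)\leq2L\|f\|_2$, it follows that $A_n(f)^2-B_n(f)^2\to0$.
\end{proof}

\begin{prop}\label{liminf}
Let $X_n$ be configurations of $n$ points such that $\mu_n:=\mu_{X_n}\deb\mu$. Then
$$\liminf_n n^{2/d}C(\Omega_{X_n},f)\geq G(\mu),$$
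and the same is true if $n$ only runs through a subsequence.
\end{prop}

\begin{proof}
Fix $L$ and let $\rho_n=\mu_n(Q)/|Q|$ on each cell $Q$. In an inner cell $Q$, take
the points of $X_n$ that lie in $Q$ and add at most $cL^{d-1}$ points whose balls
cover the rim. This is a pattern with at most $(\rho_n+c/L)L^d$ points. Let $U_n$ be
the union, over the inner cells, of the parts that these patterns leave uncovered.
A ball of radius $r_n$ centred outside $Q$ can meet $Q$ only in its rim, so
$U_n\subset\Omega_{X_n}$. By \eqref{scale}, the functions $w_n$ of Lemma \ref{local}
satisfy
\begin{equation}\label{cellwise}
w_n\geq\gamma_L(\rho_n+c/L)\geq\gamma(\rho_n+c/L)\qquad\text{on the inner cells.}
\end{equation}
Pass to a subsequence which realizes the $\liminf$ and along which $w_n$ converges
weakly* in $L^\infty(\Omega)$ to some $w$. By (a) and Lemma \ref{local}, the
$\liminf$ is at least $\int_\Omega f^2w\,dx$.

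Let $t\mapsto a-bt$ be a supporting line of $\gamma$, and let
$0\leq\varphi\in C_c(\Omega)$. For large $n$ the support of $\varphi$ is covered by
inner cells, and \eqref{cellwise} gives
$$\int\varphi\,\big(w_n+b\rho_n+bc/L-a\big)\,dx\geq0 .$$
By uniform continuity,
$\int\varphi\rho_n\,dx=\int\varphi\,d\mu_n+o(1)\to\int\varphi\,d\mu$. Hence the
measure $(w+bc/L-a)\lcal^d+b\mu$ is nonnegative on $\Omega$. So is its absolutely
continuous part, that is, $w\geq a-b(\mu_a+c/L)$ a.e. On $(0,\infty)$ the function
$\gamma$ is the supremum of countably many supporting lines, and therefore
$w\geq\gamma(\mu_a+c/L)$ a.e. We have proved that
$$\liminf_n n^{2/d}C(\Omega_{X_n},f)\geq\int_\Omega f^2\gamma(\mu_a+c/L)\,dx .$$
As $L\to\infty$, the right-hand side tends to $G(\mu)$ by monotone convergence.
\end{proof}

For the opposite inequality we give each cell the number of balls prescribed by
$\mu$, after setting aside a small share to be spread uniformly.

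\begin{prop}\label{limsup}
For every $\mu\in\pical(\clom)$ there are configurations $X_n$ of $n$ points of
$\Omega$ such that $\mu_{X_n}\deb\mu$ and
$$\limsup_n n^{2/d}C(\Omega_{X_n},f)\leq G(\mu).$$
\end{prop}

\begin{proof}
Let $D$ be a bounded open set containing $\clom$, and let $\sigma=1/(2|D|)$. Fix
$\ve\in(0,1)$ and put $\tau=(1-\ve)\mu_a+\ve\sigma$. Once $L\geq c/(\ve\sigma)$, the
functions $\gamma_L(\tau)$ are bounded, and they decrease to $\gamma(\tau)$. We may
thus fix $L\geq c/(\ve\sigma)$ so large that
\begin{equation}\label{choice}
\int_\Omega f^2\gamma_L(\tau)\,dx\leq\int_\Omega f^2\gamma(\tau)\,dx+\ve
\leq G(\mu)+\ve\gamma(\sigma)\|f\|_2^2+\ve,
\end{equation}
where the second inequality is the convexity of $\gamma$.

{\it Construction.} Let $n$ be so large that all cells meeting $\clom$ lie in $D$.
For each such cell set
$$t_Q=(1-\ve)\frac{\mu(Q)}{|Q|}+2\ve\sigma,\qquad N_Q=\lfloor t_QL^d\rfloor.$$
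Since $L^d=n|Q|$ and $\ve\sigma L^d\geq cL^{d-1}\geq1$, we have
\begin{equation}\label{count}
\sum_QN_Q\leq n,\qquad N_Q\geq(1-\ve)\,n\mu(Q)+cL^{d-1}.
\end{equation}
If $Q$ is inner, put in it a pattern with at most $N_Q$ points and with energy at
most $\gamma_L(t_Q)+1/n$. If it is not, use \eqref{rim} to choose at most $N_Q$
points of $\Omega\cap\partial Q$ whose balls cover this set. In both cases, add
points of $\Omega$ within distance $\ell$ of $Q$ until exactly $N_Q$ points are
assigned to $Q$. Finally, put the remaining $n-\sum_QN_Q$ points anywhere in
$\Omega$. This defines $X_n$.

{\it Energy.} The set $U_n=\Omega_{X_n}$ meets no cell boundary, so Lemma
\ref{local} applies to it. By (a) and \eqref{scale}, $w_n\leq\gamma_L(t_Q)+1/n$ on
each inner cell $Q$. The cell $Q$ containing a given $x\in\Omega$ is inner for large
$n$. Moreover, for a.e.\ $x$ we have $\mu(Q)/|Q|\to\mu_a(x)$ by the Lebesgue
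differentiation theorem for measures \cite[Theorem 3.22]{Fol}, so that
$t_Q\geq\tau(x)$ for large $n$. Thus $\limsup_nw_n\leq\gamma_L(\tau)$ a.e.\ in
$\Omega$. Since $w_n\leq L^2$, Fatou's lemma and \eqref{choice} give
$$\limsup_n n^{2/d}C(\Omega_{X_n},f)\leq G(\mu)+\ve\big(\gamma(\sigma)\|f\|_2^2+1\big).$$

{\it Distribution of the centres.} By \eqref{count} and uniform continuity,
$$\int\varphi\,d\mu_{X_n}\geq(1-\ve)\int\varphi\,d\mu-o(1)
\qquad\text{for }0\leq\varphi\in C(\clom).$$
Every weak* cluster point of $(\mu_{X_n})$ is therefore a probability measure
which dominates $(1-\ve)\mu$, and so it is within $2\ve$ of $\mu$ in total
variation. The bounded Lipschitz distance induces the weak* topology and is
dominated by the total variation, so in this distance
$\limsup_n\operatorname{dist}(\mu_{X_n},\mu)\leq2\ve$. A diagonal argument with
$\ve\to0$ ends the proof.
\end{proof}

Propositions \ref{liminf} and \ref{limsup} show that $F_n$ $\Gamma$-converges to $G$.

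\section{Identification of the function $\theta$}\label{sec4}

It remains to check that $G=F$. Note that $\gamma$ depends only on $d$ and $\alpha$,
so we are free to choose the domain and the load.

\begin{prop}\label{ident}
For every $t>0$ we have $\theta(\alpha t^{1/d})=t^{2/d}\gamma(t)$. Moreover
$\gamma(0)=+\infty$.
\end{prop}

\begin{proof}
Take $f=1$ and $\Omega=(0,t^{-1/d})^d$, so that $|\Omega|=1/t$. The mean of $\mu_a$
over $\Omega$ is at most $t$. By Jensen's inequality and the monotonicity of
$\gamma$, we get $G(\mu)\geq\gamma(t)/t$, with equality for the uniform measure.
The $\Gamma$-convergence just proved then gives $\inf F_n\to\gamma(t)/t$. On the
other hand $\inf F_n=t^{-1-2/d}m_n(\alpha t^{1/d})$ by (c). Hence
$m_n(\alpha t^{1/d})\to t^{2/d}\gamma(t)$.

For the second assertion, let $R\geq2\alpha$ be a power of $2$, let
$t=\frac12(2R)^{-d}$, and for $L\geq R$ divide $(0,L)^d$ into $(L/R)^d$ open cubes
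of side $R$. A ball of radius $\alpha$ meets at most $2^d$ of them, so a pattern
with at most $tL^d$ points leaves at least half of them untouched. By (a), (b) and
(c), $\gamma_L(t)\geq\frac12R^2T(I^d)$. Thus
$\gamma(0)\geq\gamma(t)\geq\frac12R^2T(I^d)$, and $R$ is arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{doubling} and Proposition \ref{ident}, $\theta$ is continuous and
nonincreasing on $(0,\infty)$, so $\theta^-=\theta$ there. Consequently
$\gamma(t)=t^{-2/d}\theta^-(\alpha t^{1/d})$ for $t>0$, and both sides are $+\infty$
for $t=0$. Hence $G=F$, and the theorem follows from Propositions \ref{liminf} and
\ref{limsup}.
\end{proof}

Along the way we have also recovered three facts from \cite[Section 4]{BSV}: the
$\liminf$ defining $\theta$ is a limit, $\theta$ is continuous, and
$t\mapsto t^{-2/d}\theta(\alpha t^{1/d})$ is convex.

\section{The case of dimension one}\label{sec5}

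In Section \ref{sec3} the assumption $\alpha>0$ was needed only for \eqref{rim}.
When $d=1$, this property also holds for $\alpha=0$, with $c=2$. So the same proof
covers the problem in which the Dirichlet condition is imposed at $n$ points of
$\clom$. In both cases $\gamma$ can be computed, and we find again the formulas of
\cite[Section 5]{BSV}.

\begin{prop}
If $d=1$ and $\alpha\geq0$, then $\gamma(t)=(1-2\alpha t)_+^3/(12t^2)$ for all $t>0$.
\end{prop}

\begin{proof}
An interval of length $l$ has torsional rigidity $l^3/12$. A pattern with at most
$tL$ points leaves at most $tL$ gaps, whose total length is at least
$L(1-2\alpha t)_+$. By the convexity of $l\mapsto l^3$, its energy is at least
$(1-2\alpha t)_+^3/(12t^2)$. The pattern formed by $\lfloor tL\rfloor$ equally spaced
points, including $0$ and $L$, attains this value in the limit $L\to\infty$.
\end{proof}

\end{document}
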